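\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{ej}[teo]{Example}
\newtheorem{obs}[teo]{Remark}
\newtheorem*{defi}{Definition}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}

\title{The Fundamental Theorem of Tropical Differential Algebraic Geometry for Hahn Series and Transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be an uncountable algebraically closed field of characteristic zero. By a theorem of Aroca, Garay and Toghani, tropical equations determine the supports of the solutions in $K[[t]]^n$ of a differential ideal. The theorem has been carried over to Puiseux series by changes of variables. For Hahn series and transseries, one inclusion was known.

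We prove the equality $\trop(\Sol(G))=\Sol(\Trop(G))$ for Hahn series in any number of variables and for logarithmic-exponential transseries, with no restriction on the differential ideal $G$ or on the supports. Here the tropicalization $\Trop$ requires that no exponent be attained exactly once. When the exponents of the supports tend to infinity, it is enough to require this of the smallest exponent. We show that this range is optimal.
\end{abstract}

\textbf{Key words:} Differential algebra, tropical geometry, Hahn series, transseries.

\section{Introduction}

Tropical differential equations go back to Grigoriev \cite{Gr}, who asked whether they detect exactly the supports of the power series solutions of a differential ideal. Aroca, Garay and Toghani \cite{AGT} proved that they do over $K[[t]]$, for $K$ uncountable, algebraically closed and of characteristic zero. Their theorem was extended to partial differential equations in \cite{FGH}, and to nontrivially valued coefficient fields in \cite{GaM}. Uncountability can be weakened \cite{BFNL} but cannot be omitted \cite{ABF}.

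These results concern nonnegative integer exponents. At a singular point, solutions usually involve real exponents, logarithms and exponentials, and tropical solutions with real exponents were already proposed in \cite{Gr}. With the original definitions, however, the theorem fails for Laurent and Puiseux series \cite[Section 7]{FGH}. The work closest to ours is that of Falkensteiner and Mereta \cite{FM}. They recover the theorem for multivariate Puiseux series by transforming these into power series. They also explain why such transformations do not reach transseries, for which they obtain one inclusion. For Hahn series with real exponents, one inclusion is given in \cite{GLV}. This leaves the following question: can the supports of the Hahn series and transseries solutions of a differential ideal be described tropically?

We answer it affirmatively. The definitions of \cite{Gr} have to be refined, and we call a support a tropical solution of a differential polynomial when no exponent arises from it exactly once. Theorem \ref{main} states that
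\[
\trop(\Sol(G))=\Sol(\Trop(G))
\]
for every differential ideal $G$, provided the derivations satisfy a form of l'H\^opital's rule and $K$ has larger cardinality than the supports. This covers Hahn series with real exponents in several variables, series in powers and iterated logarithms, and all logarithmic-exponential transseries with complex coefficients. Supports of transfinite order type are allowed. For supports whose exponents tend to infinity, it suffices that minima be attained twice. For series in powers of the variables, this last condition is expressed by finite min-plus polynomials like those of \cite{Gr}. The theorem of \cite{AGT} follows as a special case.

We also examine the hypotheses. Minima do not suffice for any other support. The equality fails whenever there are constants outside $K$, and over Hahn fields with finitely generated exponent group this is the only obstruction. We do not know whether it is the only one for arbitrary groups when l'H\^opital's rule fails. The field $K$ is trivially valued throughout.

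As in \cite{AGT}, the proof ends by applying the Nullstellensatz to the equations satisfied by the coefficients of a solution. For power series, each such coefficient is a derivative evaluated at $t=0$, and this is what turns an algebraic certificate into an element of $G$. Hahn series have no such evaluation. We replace it by a version of the Wronskian criterion for infinite linear combinations.

Sections \ref{series} and \ref{tropical} introduce the series and the tropicalizations. The Wronskian criterion is proved in Section \ref{separation} and applied to differential ideals in Section \ref{ideal}. Section \ref{leftfinite} treats supports that tend to infinity. The main theorem and its sharpness occupy Section \ref{final}.

\section{Differential rings of Hahn series}\label{series}

Let $K$ be a field of characteristic zero and $\Gamma$ a nonzero totally ordered abelian group. The \textbf{Hahn field} $K((t^\Gamma))$ consists of the series $\varphi=\sum a_\gamma t^\gamma$ whose \textbf{support} $\Supp\varphi=\{\gamma:a_\gamma\ne0\}$ is well-ordered. We put $\val\varphi=\min\Supp\varphi$ and $\val 0=\infty$.

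We will use Neumann's lemma \cite{Ne}. If $U,V\subset\Gamma$ are well-ordered, then so is $U+V$, and each of its elements is a sum $\alpha+\beta$ with $(\alpha,\beta)\in U\times V$ in finitely many ways. If moreover $U\subset\Gamma_{\ge0}$, the monoid generated by $U$ is well-ordered.

Fix a family $\W$ of well-ordered subsets of $\Gamma$ that contains the singletons and is closed under subsets, finite unions and sums. We work in the ring
\[
\HH=\{\varphi\in K((t^\Gamma)):\Supp\varphi\in\W\},
\]
and write $\mm=\{\varphi\in\HH:\val\varphi>0\}$. The \textbf{tropicalization map} $\trop:\HH^n\to\W^n$ takes the support of each component.

A family in $\HH$ is \textbf{summable} if the union of its supports belongs to $\W$ and each exponent lies in finitely many of them. By Neumann's lemma, the pairwise products of two summable families form a summable family. A $K$-linear map is \textbf{strongly linear} if it preserves summable families and their sums.

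Fix commuting strongly linear derivations $d_1,\dots,d_m$ of $\HH$. Their common kernel is the ring of \textbf{constants}. The letter $\Theta$ denotes a product $d_1^{j_1}\cdots d_m^{j_m}$. An \textbf{operator} is a finite sum $\sum a_\Theta\Theta$ with $a_\Theta\in\HH$. Operators are strongly linear and are closed under composition.

The maps $\chi_k(\gamma)=t^{-\gamma}d_k(t^\gamma)$ are additive in $\gamma$. Hence
\[
\nu(\gamma):=\min_k\val\chi_k(\gamma)
\]
satisfies $\nu(0)=\infty$, $\nu(\alpha\pm\beta)\ge\min\{\nu(\alpha),\nu(\beta)\}$, and $\nu(N\gamma)=\nu(\gamma)$ for integers $N\ne0$.

\begin{defi}
The derivations satisfy \textbf{l'H\^opital's condition} if
\begin{equation}\tag{H}
\nu(\gamma)<\infty\quad\text{and}\quad\nu(\gamma)<\epsilon+\nu(\epsilon)\qquad\text{for all }\gamma\ne0\text{ and }\epsilon>0.
\end{equation}
\end{defi}

For one derivation this is Rosenlicht's condition on a differential valuation \cite{Ro}.

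\begin{ej}\label{euler}
Let $\Delta\ne0$ be an additive subgroup of $K$, and give $\Gamma=\Delta^m$ any group order. Take $d_k=\theta_k$, where $\theta_kt^\gamma=\gamma_kt^\gamma$. Then $\nu(\gamma)=0$ for $\gamma\neq0$, so (H) holds. We call this the \textbf{Euler case}. If $1\in\Delta$, then $\theta_k=t_k\,\partial/\partial t_k$, so the $\theta_k$ and the partial derivatives give the same differential polynomials and differential ideals over $\HH$.

This case includes Laurent and Puiseux series in $m$ variables. It also includes $\mathbb C((t^{\mathbb R^m}))$, with exponents ordered by a linear form and then lexicographically. There all supports are countable.
\end{ej}

\begin{ej}\label{logs}
Let $K=\mathbb C$, $\ell_0=t$ and $\ell_{j+1}=-1/\log\ell_j$. Order $\Gamma=\mathbb R^{N+1}$ lexicographically, and read the monomial of exponent $\gamma$ as $\ell_0^{\gamma_0}\cdots\ell_N^{\gamma_N}$. For $d_1=t\,d/dt$ we have $\chi_1(\gamma)=\gamma_0+\gamma_1\ell_1+\dots+\gamma_N\ell_1\cdots\ell_N$. Thus $\nu(\gamma)=\val(\ell_1\cdots\ell_j)$, where $j$ is the first index with $\gamma_j\ne0$, and (H) follows. Supports are again countable.
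\end{ej}

\begin{ej}\label{trans}
The field of logarithmic-exponential transseries is a directed union of Hahn fields over $\mathbb R$. Its derivation is strongly linear and its valuation is a differential valuation; see \cite{DMM} and \cite[Appendix A]{ADH}. Its supports are countable, because the field has no uncountable well-ordered subset \cite{AD}. Take $K=\mathbb C$ and let $\W$ be the family of these supports. Then $\HH$ is the field of transseries with complex coefficients, and (H) holds.
\end{ej}

The next properties are standard for one derivation \cite[Section 6.5]{ADH}.

\begin{lema}\label{nu}
Assume {\rm(H)}, and let $\alpha,\beta\ne0$.
\begin{enumerate}
\item[(a)] If $\varphi\in\mm$, then $\val(d_k\varphi)>\nu(\alpha)$.
\item[(b)] $\nu(\nu(\alpha)-\nu(\beta))>\min\{\nu(\alpha),\nu(\beta)\}$.
\item[(c)] If $\alpha<\beta$, then $\alpha+\nu(\alpha)<\beta+\nu(\beta)$.
\item[(d)] For each $\gamma$ there is $\delta$ such that $\val\varphi>\delta$ implies $\val(d_k\varphi)>\gamma$.
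\item[(e)] Given finitely many $\gamma\ne0$, there is $\lambda\in K^m$ with $\val\sum_k\lambda_k\chi_k(\gamma)=\nu(\gamma)$ for each of them.
\end{enumerate}
\end{lema}

\begin{proof}
(a) For every $\epsilon\in\Supp\varphi$ we have $\val(d_kt^\epsilon)\ge\epsilon+\nu(\epsilon)>\nu(\alpha)$.

(b) We may assume that $\eta=\nu(\alpha)-\nu(\beta)$ is positive. Then $\nu(\eta)>\nu(\alpha)-\eta=\nu(\beta)$ by (H).

(c) Put $\epsilon=\beta-\alpha$. Both $\nu(\alpha)$ and $\nu(\epsilon)$ exceed $\nu(\alpha)-\epsilon$, so $\nu(\beta)$ does too.

(d) Choose $\eta>0$ with $\eta+\nu(\alpha)\ge\gamma$. Then $2\eta+\nu(2\eta)>\eta+\nu(\alpha)\ge\gamma$, and by (c) we can take $\delta=2\eta$.

(e) Each $\gamma$ excludes one hyperplane of $K^m$.
\end{proof}

\section{Tropicalization of differential polynomials}\label{tropical}

Let $R\subset\HH$ be a differential $K$-subalgebra such that every element of $\Gamma$ is a difference $\alpha-\beta$ with $t^\alpha,t^\beta\in R$. One may take $R=\HH$, or $R=K[[t]]$ when $\HH=K((t))$ with its usual derivation. The ring $R\{x_1,\dots,x_n\}$ of differential polynomials is the polynomial ring over $R$ in the $\Theta x_i$. For a differential ideal $G$ of this ring, $\Sol(G)$ is its set of zeros in $\HH^n$.

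Take constant indeterminates $c_{i,s}$ for $1\le i\le n$ and $s\in\Gamma$. Given $S=(S_1,\dots,S_n)\in\W^n$, let $K[c_S]$ be the polynomial ring in the $c_{i,s}$ with $s\in S_i$. Let $\M(S)$ be its set of monomials, including $1$. A \textbf{term} is a nonzero scalar multiple of a monomial. Substituting $X_i=\sum_{s\in S_i}c_{i,s}t^s$ into a differential polynomial $P$ gives
\begin{equation}\label{expansion}
P(X)=\sum_{\mu\in\M(S)}\psi_\mu\,\mu=\sum_{\gamma\in\Gamma}P_\gamma\,t^\gamma .
\end{equation}
Each $\psi_\mu\in\HH$ is a finite sum of coefficients of $P$ multiplied by products of series $\Theta t^s$, and it does not depend on $S$. The family $(\psi_\mu)_{\mu\in\M(S)}$ is summable by Neumann's lemma. Hence each $P_\gamma$ is a polynomial in $K[c_S]$. Applying an operator $L$ to $P$ replaces each $\psi_\mu$ by $L\psi_\mu$. If $\varphi_i=\sum_{s\in S_i}a_{i,s}t^s$ with $a_{i,s}\in K$, then
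\begin{equation}\label{evaluation}
P(\varphi)=\sum_\gamma P_\gamma(a)t^\gamma.
\end{equation}

\begin{defi}
The \textbf{tropicalization} of $P$ is the family of sets $\Trop(P)=(\Supp\psi_\mu)_\mu$. A tuple $S\in\W^n$ is a \textbf{solution} of $\Trop(P)$ if no exponent belongs to exactly one of the sets $\Supp\psi_\mu$ with $\mu\in\M(S)$.

Put also $\Trop_{\min}(P)=(\val\psi_\mu)_\mu$. The tuple $S$ is a \textbf{solution} of $\Trop_{\min}(P)$ if $\min_{\mu\in\M(S)}\val\psi_\mu$ is infinite or is attained at least twice.
\end{defi}

The first condition says that $\bigcup_{\mu\in\M(S)}\Supp\psi_\mu$ is unchanged when any one summand is deleted. This is tropical vanishing in the sense of \cite{GiM}, applied to a possibly infinite sum in a semiring of supports as in \cite{CGL}. Equivalently, no $P_\gamma$ is a term. The second condition says that the first nonzero $P_\gamma$, if there is one, is not a term. We write $\Sol(\Trop(G))$ and $\Sol(\Trop_{\min}(G))$ for the sets of common solutions as $P$ ranges over $G$.

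In the Euler case there is also a version with finite min-plus polynomials. For a tuple $B=(B_1,\dots,B_m)$ of finite subsets of $\Delta$ and for $U\in\W$, set
\[
\theta_B=\prod_{k=1}^m\prod_{b\in B_k}(\theta_k-b),\qquad
\Val_U(B)=\min\{s\in U:s_k\notin B_k\text{ for all }k\},
\]
with $\min\emptyset=\infty$. Thus $\val(\theta_B\varphi)=\Val_{\Supp\varphi}(B)$. Every expression $P=\sum_M\xi_M\prod_{i,B}(\theta_Bx_i)^{M_{i,B}}$ of $P$ as a polynomial over $R$ in finitely many $\theta_Bx_i$ gives a \textbf{tropical differential polynomial}
\begin{equation}\label{minplus}
S\longmapsto\min_M\Big\{\val\xi_M+\sum_{i,B}M_{i,B}\Val_{S_i}(B)\Big\}.
\end{equation}
Its solutions are the $S$ for which the minimum is infinite or is attained at least twice. Let $\trop(G)$ be the set of all polynomials \eqref{minplus} obtained from elements of $G$. For $m=1$ and $B=\{0,\dots,j-1\}$ we have $\theta_Bx=t^jx^{(j)}$. Grigoriev's tropicalization therefore corresponds to allowing only these sets $B$.

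\begin{ej}
Let $\Gamma=\mathbb Q$ and $R=\HH$, and let $G$ be the differential ideal generated by $P=2\theta x-x$. The supports of its solutions are $\emptyset$ and $\{1/2\}$. The substitution $\theta^jx\mapsto2^{-j}t^{1/3}$ annihilates $G$ and gives $x^{(j)}$ the valuation $1/3-j$. So $\{1/3\}$ solves all the tropical equations of $G$ written in the $x^{(j)}$. This is a failure of the kind noted in \cite[Section 7]{FGH}. On the other hand, $P=2\theta_{\{1/2\}}x$, and this expression excludes every support not contained in $\{1/2\}$.
\end{ej}

\begin{prop}\label{easy}
We have $\trop(\Sol(G))\subset\Sol(\Trop(G))\subset\Sol(\Trop_{\min}(G))$. In the Euler case, also $\Sol(\Trop_{\min}(G))\subset\Sol(\trop(G))$.
\end{prop}

\begin{proof}
The first inclusion follows from \eqref{evaluation}, since a term does not vanish at a point with nonzero coordinates. The second is clear. For the third, put $s=\Val_{S_i}(B)$. The series $\theta_BX_i$ is zero if $s=\infty$, and otherwise it begins with a nonzero multiple of $c_{i,s}t^s$. So if the minimum \eqref{minplus} is finite and attained once, the leading coefficient of $P(X)$ is a term.
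\end{proof}

\section{Separation of exponents}\label{separation}

Let $U,V\in\W$, and let $z:U\times V\to K$ be an arbitrary function. For an operator $L$, the sum
\[
\langle z,L\rangle=\sum_{(\alpha,\beta)\in U\times V}z(\alpha,\beta)\,t^\alpha L(t^\beta)
\]
is defined, and it is $\HH$-linear in $L$.

\begin{defi}
The derivations \textbf{separate exponents} if, for all $U,V\in\W$ and every $z\ne0$, there is $\Theta$ with $\langle z,\Theta\rangle\ne0$.
\end{defi}

For finite $V$, this is the classical Wronskian criterion applied to the monomials $t^\beta$. We need it for infinite $V$.

\begin{prop}\label{sepH}
If {\rm(H)} holds, the derivations separate exponents.
\end{prop}

\begin{proof}
It suffices to find an operator $L$ with $\langle z,L\rangle\ne0$. Order the set $\{z\ne0\}\subset U\times V$ componentwise. Every element lies above a minimal one. The minimal elements have distinct second coordinates, and their first coordinates decrease as the second ones increase. Hence there are finitely many of them, say $(\alpha_j,\beta_j)$ for $1\le j\le r$. If $r=1$, take $L=1$. Assume $r\ge2$.

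\emph{Step 1: a normalized derivation.} Put
\[
\rho=\max_{i\ne j}\nu(\beta_j-\beta_i),\qquad \nu_{ij}=\nu(\beta_j-\beta_i)-\rho\le0\quad(i\ne j),\qquad\nu_{ii}=0.
\]
Let $D=t^{-\rho}\sum_k\lambda_kd_k$ and $\chi(\gamma)=t^{-\gamma}D(t^\gamma)$. Then $\chi$ is additive and $\val\chi(\gamma)\ge\nu(\gamma)-\rho$. By Lemma \ref{nu}(e), we can choose $\lambda\in K^m$ so that $\val\chi(\beta_j-\beta_i)=\nu_{ij}$ for $i\ne j$. By Lemma \ref{nu}(a), $D\mm\subset\mm$.

Let $e_{ij}$ be the leading coefficient of $\chi(\beta_j-\beta_i)$ for $i\ne j$, and let $e_{ii}=0$. For $y\in K$ define
\[
b_{ij}(y)=\begin{cases}e_{ij}+y&\text{if }\nu_{ij}=0,\\ e_{ij}&\text{if }\nu_{ij}<0.\end{cases}
\]

\emph{Step 2: operators of order one.} Call $(\gamma_1,\dots,\gamma_r)\in\Gamma^r$ \emph{admissible} if
\[
\nu\big((\gamma_j-\gamma_l)-(\beta_j-\beta_l)\big)>\rho+\nu_{jl}\qquad\text{for all }j\ne l.
\]
The tuple $(\beta_j)_j$ is admissible. For an admissible tuple and $i\neq j$, the series $\chi(\gamma_j-\gamma_i)$ and $\chi(\beta_j-\beta_i)$ have the same leading term. For $a\in K$ and $\varepsilon\in\mm$ we have
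\[
(D-\chi(\gamma_i)+y)\big(t^{\gamma_j}(a+\varepsilon)\big)=t^{\gamma_j}\big((\chi(\gamma_j-\gamma_i)+y)(a+\varepsilon)+D\varepsilon\big).
\]
Since $D\varepsilon\in\mm\subset t^{\nu_{ij}}\mm$, it follows for all $i,j$ that
\begin{equation}\label{step}
(D-\chi(\gamma_i)+y)\big(t^{\gamma_j}(a+\mm)\big)\subset t^{\gamma_j+\nu_{ij}}\big(a\,b_{ij}(y)+\mm\big).
\end{equation}

For each $i$, the new tuple $(\gamma_j+\nu_{ij})_j$ is again admissible. To see this we must check that $\nu(\nu_{ij}-\nu_{il})>\rho+\nu_{jl}$ for $j\ne l$. This is clear if $\nu_{ij}=\nu_{il}$. Otherwise $\min\{\nu_{ij},\nu_{il}\}=\nu_{jl}$: this holds by the ultrametric inequality if $i\notin\{j,l\}$, and because $\nu_{ii}=0$ if $i\in\{j,l\}$. Both $\rho+\nu_{ij}$ and $\rho+\nu_{il}$ are values of $\nu$, so Lemma \ref{nu}(b) gives the inequality.

\emph{Step 3: composition.} Take integers $N_1,\dots,N_r\ge r$ and $y_1,\dots,y_r\in K$. Starting from $(\beta_j)_j$, use \eqref{step} $N_i$ times with index $i$ and parameter $y_i$, for $i=1,\dots,r$, updating the admissible tuple each time. The composite operator $L$ satisfies
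\[
L\big(t^{\beta_j}(a+\mm)\big)\subset t^{\beta_j+\sum_iN_i\nu_{ij}}\Big(a\prod_ib_{ij}(y_i)^{N_i}+\mm\Big)\qquad(a\in K).
\]
Put $w_j=\alpha_j+\beta_j+\sum_iN_i\nu_{ij}$, $w=\min_jw_j$ and $J=\{j:w_j=w\}$. If $(\alpha,\beta)$ lies strictly above $(\alpha_j,\beta_j)$, then $\val(t^\alpha Lt^\beta)>w_j$. Here we use $a=0$ when $\beta>\beta_j$, and $a=1$ when $\beta=\beta_j$. So the coefficient of $t^w$ in $\langle z,L\rangle$ is
\begin{equation}\label{coefficient}
\sum_{j\in J}z(\alpha_j,\beta_j)\prod_ib_{ij}(y_i)^{N_i}.
\end{equation}

\emph{Step 4: choice of the parameters.} If $\nu_{jl}<0$, the coefficient of $N_j$ in $w_j-w_l$ is $-\nu_{jl}\ne0$. With the other $N_i$ fixed, at most one value of $N_j$ then gives $w_j=w_l$. In an integer cube with $q>r^2$ points on each side, these conditions exclude at most $r^2q^{r-1}<q^r$ points. We can therefore fix the $N_i\ge r$ so that $\nu_{jl}=0$ for all $j,l\in J$.

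Fix $i\in J$. For $h\ne i$, choose $y_h$ so that all the $b_{hj}(y_h)$ are nonzero. Then \eqref{coefficient} equals $\sum_{j\in J}\kappa_j(e_{ij}+y_i)^{N_i}$ with all $\kappa_j\ne0$. The $e_{ij}$ with $j\in J$ are distinct, because $e_{ij}-e_{il}=e_{lj}\ne0$ for distinct $j,l\in J$. As $N_i\ge|J|$ and the characteristic is zero, the polynomials $(e_{ij}+y)^{N_i}$ are linearly independent by Vandermonde's determinant. Hence some $y_i$ makes \eqref{coefficient} nonzero.
\end{proof}

For finitely generated groups we can dispense with (H). Consider the condition
\begin{equation}\tag{F}
\Gamma\text{ is finitely generated},\qquad\HH=K((t^\Gamma)),\qquad\text{and the field of constants is }K.
\end{equation}
The following proof combines the usual proof of the Wronskian criterion, in which one differentiates a reduced relation, with division by a standard basis.

\begin{prop}\label{sepF}
If {\rm(F)} holds, the derivations separate exponents.
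\end{prop}

\begin{proof}
The group algebra $A=K[u^\Gamma]$ is noetherian. Let $\mathcal B=A((t^\Gamma))$, and let $\pi:\mathcal B\to\HH$ send every $u^\beta$ to $1$. For $f\in\HH$, let $\tilde f\in\mathcal B$ be obtained by replacing each $t^\gamma$ by $t^\gamma u^\gamma$. Since $\Gamma$ is finitely generated, the supports of all the $\chi_k(\gamma)$ lie in one well-ordered set. So the formulas
\[
d_k'(t^\gamma u^\beta)=\chi_k(\gamma-\beta)\,t^\gamma u^\beta,\qquad d_k''(t^\gamma u^\beta)=\widetilde{\chi_k(\beta)}\,t^\gamma u^\beta
\]
extend termwise to derivations of $\mathcal B$. For $f,g\in\HH$ they give $d_k'(f\tilde g)=(d_kf)\tilde g$ and $d_k''(f\tilde g)=f\,\widetilde{d_kg}$. Consequently $d_k'$ commutes with $d_l''$, and $d_k\pi=\pi(d_k'+d_k'')$.

Let $\mathcal J$ be the set of $Z\in\mathcal B$ such that $\pi(\Theta''Z)=0$ for every product $\Theta''$ of the $d_k''$, including the empty product. It is an ideal by Leibniz's rule, and the identities above show that it is stable under the $d_k'$. If $\langle z,\Theta\rangle=0$ for all $\Theta$, then $\sum z(\alpha,\beta)t^{\alpha+\beta}u^\beta\in\mathcal J$. It therefore suffices to prove that $\mathcal J=0$.

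Suppose otherwise. The leading coefficients of the elements of $\mathcal J$, together with $0$, form a nonzero ideal $\mathcal J_0\subset A$. Take $Z_1,\dots,Z_q\in\mathcal J$ of valuation $0$ whose leading coefficients generate $\mathcal J_0$. Choose $\Sigma\subset\Gamma$ such that the span $C$ of the $u^\beta$, $\beta\in\Sigma$, satisfies $A=\mathcal J_0\oplus C$. Then $\mathcal J\cap C((t^\Gamma))=0$, and there is some $\beta_0\in\Gamma\setminus\Sigma$. We can write
\[
u^{\beta_0}=h_1Z_1+\dots+h_qZ_q+Y,\qquad h_l\in\mathcal B,\quad Y\in C((t^\Gamma)).
\]
Indeed, the supports of the $Z_l$ generate a well-ordered monoid, and the coefficients of the $h_l$ and of $Y$ can be chosen by transfinite recursion along it. At each exponent the earlier choices contribute a finite sum, and the remaining discrepancy is split according to $A=\mathcal J_0\oplus C$.

Write $t^{\beta_0}Y=\sum_{\beta\in\Sigma}f_\beta\,t^\beta u^\beta$ with $f_\beta\in\HH$. Then $Z=t^{\beta_0}u^{\beta_0}-t^{\beta_0}Y$ lies in $\mathcal J$, and
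\[
d_k'Z=-\sum_{\beta\in\Sigma}(d_kf_\beta)\,t^\beta u^\beta\in\mathcal J\cap C((t^\Gamma))=0.
\]
So every $f_\beta$ belongs to $K$. Now $\pi(Z)=0$ reads $t^{\beta_0}=\sum_{\beta\in\Sigma}f_\beta t^\beta$, which contradicts $\beta_0\notin\Sigma$.
\end{proof}

\section{The coefficients of a differential ideal}\label{ideal}

For a differential ideal $G\subset R\{x_1,\dots,x_n\}$ and $S\in\W^n$, consider the set of coefficients
\[
I_S=\{P_\gamma:P\in G,\ \gamma\in\Gamma\}\subset K[c_S].
\]
By definition, $S\in\Sol(\Trop(G))$ if and only if $I_S$ contains no term.

\begin{prop}\label{isideal}
If the derivations separate exponents, the set $I_S$ is an ideal of $K[c_S]$.
\end{prop}

\begin{proof}
The set is closed under multiplication by scalars. Given $P_\gamma$ and $Q_\delta$ with $P,Q\in G$, choose $t^\alpha,t^\beta\in R$ with $\gamma+\alpha=\delta+\beta$. Then $P_\gamma+Q_\delta=(t^\alpha P+t^\beta Q)_{\gamma+\alpha}$. So $I_S$ is a vector space.

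It remains to show that $c_{i,s}P_\gamma\in I_S$ for $s\in S_i$. Put $U=S_i$ and $V=\{\gamma\}\cup\{\beta:P_\beta\ne0\}$. Both belong to $\W$. For $(\alpha,\beta)\in U\times V$, let $g_{\Theta,\delta}(\alpha,\beta)$ be the coefficient of $t^\delta$ in $t^\alpha\Theta(t^\beta)$. By summability, $g_{\Theta,\delta}$ belongs to the space $E$ of finitely supported functions on $U\times V$.

The dual of $E$ is the space of all functions $z:U\times V\to K$. The pairing of $z$ with $g_{\Theta,\delta}$ is the coefficient of $t^\delta$ in $\langle z,\Theta\rangle$. By hypothesis, no nonzero $z$ annihilates all the $g_{\Theta,\delta}$, so these functions span $E$.

The linear map $g\mapsto\sum g(\alpha,\beta)c_{i,\alpha}P_\beta$ sends $g_{\Theta,\delta}$ to $(x_i\cdot\Theta P)_\delta$, which lies in $I_S$ because $x_i\cdot\Theta P\in G$. Hence it sends all of $E$ into $I_S$. The image of the indicator function of $(s,\gamma)$ is $c_{i,s}P_\gamma$.
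\end{proof}

\section{Left-finite supports}\label{leftfinite}

A subset of $\Gamma$ is \textbf{left-finite} if it has finitely many elements below each $\gamma\in\Gamma$. A tuple is left-finite if its components are. Examples are the supports of Puiseux series, of series whose real exponents tend to infinity, and of series $\sum_jp_j(\log t)t^{s_j}$ with polynomials $p_j$ and $s_j\to\infty$. We will show that, for such supports, an exponent attained once can be moved to the leading position.

Let $R'\subset\HH$ be the localization of $R$ at its monomials. It is a differential ring containing all the $t^\gamma$, and so it contains all the $\psi_\mu$ in \eqref{expansion}.

\begin{lema}\label{elimination}
Assume {\rm(H)}. Let $H\subset R'$ be a $K$-subspace and let $0\ne f\in R'$. Suppose that $\val f\notin\val(H)$ and that only finitely many elements of $\val(H)$ are smaller than $\val f$. Then there is an operator $L$ with coefficients in $R'$ such that $\val(Lf)<\val(Lg)$ for all $g\in H$.
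\end{lema}

\begin{proof}
We use induction on the number $N$ of those elements. If $N=0$, take $L=1$. Otherwise pick $h\in H$ with $\eta=\val h<\val f$. For $\lambda\in K^m$ put $d=\sum\lambda_kd_k$, $\chi=\sum\lambda_k\chi_k$ and $L_1g=h\,dg-g\,dh$.

Write $h=t^\eta h_0$. For $g=t^\sigma g_0$ with $\val g_0=0$ and $\sigma\ne\eta$,
\[
L_1g=t^{\sigma+\eta}\big(\chi(\sigma-\eta)g_0h_0+h_0\,dg_0-g_0\,dh_0\big).
\]
By Lemma \ref{nu}(a), the last two summands in the bracket have valuation greater than $\nu(\sigma-\eta)$. Therefore
\[
\val(L_1g)\ge\Phi(\sigma):=\sigma+\eta+\nu(\sigma-\eta),
\]
with equality when $\val\chi(\sigma-\eta)=\nu(\sigma-\eta)$. By Lemma \ref{nu}(e), choose $\lambda$ so that equality holds for $\sigma=\val f$ and for the $N-1$ elements $\sigma\ne\eta$ of $\val(H)$ below $\val f$.

The function $\Phi$ is strictly increasing by Lemma \ref{nu}(c). Since $L_1h=0$, every element of $L_1H$ has the form $L_1g$ with $g\in H$ and $\val g\ne\eta$. So $L_1f$ and $L_1H$ satisfy the hypotheses with $N-1$ in place of $N$.
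\end{proof}

\begin{prop}\label{minimum}
Assume {\rm(H)}. Every left-finite $S\in\Sol(\Trop_{\min}(G))$ belongs to $\Sol(\Trop(G))$.
\end{prop}

\begin{proof}
Suppose that $P\in G$ and that $P_\gamma$ is a term, with monomial $\mu_0$. By Lemma \ref{nu}(d), for each $\Theta$ and $\delta$ only finitely many $s\in S_i$ have $\val(\Theta t^s)\le\delta$. Hence only finitely many $\mu\in\M(S)$ have $\val\psi_\mu\le\gamma$.

Let $H$ be the $K$-span of the $\psi_\mu$ with $\mu\in\M(S)\setminus\{\mu_0\}$. The space $K\psi_{\mu_0}+H$ has finite dimension modulo the series of valuation greater than $\gamma$. So its elements take finitely many valuations that are at most $\gamma$. Every element of $\psi_{\mu_0}+H$ has $\gamma$ in its support, so we can choose $f$ in this coset with the largest valuation. Then $\val f\notin\val(H)$, as otherwise its leading term could be cancelled.

Let $L$ be given by Lemma \ref{elimination}. After multiplying it by a monomial, we may assume that its coefficients lie in $R$. Then $LP\in G$, and
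\[
\val(L\psi_{\mu_0})=\val(Lf)<\val(L\psi_\mu)\qquad\text{for all }\mu\in\M(S)\setminus\{\mu_0\}.
\]
Thus $S$ is not a solution of $\Trop_{\min}(LP)$.
\end{proof}

\begin{prop}\label{finite}
In the Euler case, every left-finite $S\in\Sol(\trop(G))$ belongs to $\Sol(\Trop_{\min}(G))$.
\end{prop}

\begin{proof}
Suppose that, for some $P\in G$, the minimum $\gamma=\min_{\mu\in\M(S)}\val\psi_\mu$ is finite and is attained only at $\mu_0$. Let $P$ have order at most $r$ and degree at most $e$. Let $a$ be a lower bound for the valuations of its coefficients, and let $b\le0$ be a lower bound for the $S_i$. Choose $T\in\Gamma$ with $a+eb+T>\gamma$.

Write $|\mu|$ for the sum, with multiplicities, of the exponents $s$ of the variables $c_{i,s}$ in $\mu$. Since $\val\psi_\mu\ge a+|\mu|$, all the exponents occurring in $\mu_0$ are at most $T$.

Choose a finite box $A=A_1\times\dots\times A_m\subset\Delta^m$, with $|A_k|>r$, containing every element of the $S_i$ that is at most $T$. For $u\in A$ put $B(u)=(A_k\setminus\{u_k\})_k$. Let $L_u$ be the scalar multiple of $\theta_{B(u)}$ that fixes $t^u$, and put $y_{i,u}=L_ux_i$. Lagrange interpolation gives
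\[
\theta_1^{j_1}\cdots\theta_m^{j_m}x_i=\sum_{u\in A}u_1^{j_1}\cdots u_m^{j_m}\,y_{i,u}\qquad(j_1,\dots,j_m\le r).
\]
Hence $P=\sum_\mu\xi_\mu\,\mu(y)$, where $\mu$ ranges over the monomials of degree at most $e$ in the $c_{i,u}$ with $u\in A$, and $\val\xi_\mu\ge a$. The substitution $x_i=\sum_{u\in A}c_{i,u}t^u$ turns $y_{i,u}$ into $c_{i,u}t^u$. Therefore $\psi_\mu=\xi_\mu t^{|\mu|}$.

Now evaluate \eqref{minplus} for this expression of $P$. We have $\Val_{S_i}(B(u))=u$ if $u\in S_i$ and $u\le T$, and $\Val_{S_i}(B(u))>T$ otherwise. A summand containing a variable of the second kind has value greater than $a+eb+T>\gamma$. Each other summand has $\mu\in\M(S)$ and value $\val\psi_\mu$, and $\mu_0$ is among these. So the minimum is $\gamma$ and is attained once, which means that $S\notin\Sol(\trop(G))$.
\end{proof}

\section{The fundamental theorem for Hahn series and transseries}\label{final}

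\begin{teo}\label{main}
Let $K$ be an uncountable algebraically closed field of characteristic zero, of larger cardinality than every member of $\W$. Let $G\subset R\{x_1,\dots,x_n\}$ be a differential ideal.
\begin{enumerate}
\item If {\rm(H)} or {\rm(F)} holds, then
\[
\trop(\Sol(G))=\Sol(\Trop(G)).
\]
\item If {\rm(H)} holds, a left-finite $S\in\W^n$ is the support of a solution of $G$ if and only if $S\in\Sol(\Trop_{\min}(G))$.
\item In the Euler case, a left-finite $S\in\W^n$ is the support of a solution of $G$ if and only if $S\in\Sol(\trop(G))$.
\end{enumerate}
In particular, the first two assertions hold for $\mathbb C((t^{\mathbb R^m}))$ and for the fields of Examples \ref{logs} and \ref{trans}.
\end{teo}

\begin{proof}
By Propositions \ref{easy}, \ref{minimum} and \ref{finite}, we only have to show that each $S\in\Sol(\Trop(G))$ is the support of a solution.

The derivations separate exponents by Proposition \ref{sepH} or \ref{sepF}. By Proposition \ref{isideal}, $I_S$ is an ideal, and it contains no monomial. It therefore generates a proper ideal of the ring of Laurent polynomials in the $c_{i,s}$, $s\in S_i$. Let $K'$ be the residue field of a maximal ideal of that ring containing $I_S$.

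We now use the standard proof of the Nullstellensatz in infinitely many variables (see \cite{La} for that theorem). The Laurent monomials span $K'$, so $\dim_KK'<|K|$. If $y\in K'$ were transcendental over $K$, the elements $1/(y-a)$ with $a\in K$ would be linearly independent. Hence $K'=K$.

Let $a_{i,s}\in K^*$ be the image of $c_{i,s}$. The series $\varphi_i=\sum_{s\in S_i}a_{i,s}t^s$ has support $S_i$, and \eqref{evaluation} gives $P(\varphi)=0$ for all $P\in G$.
\end{proof}

\begin{obs}
The theorem of \cite{AGT}, with its original tropicalization, follows. Take $\HH=K((t))$, $R=K[[t]]$ and $d=d/dt$, and suppose that $S\in\mathcal P(\mathbb Z_{\ge0})^n$ is not the support of a solution. By Theorem \ref{main}, $P_k$ is a term for some $P\in G$ and $k\ge0$. For $Q=d^kP\in G$, the coefficient $Q_0=k!P_k$ is then a term.

This coefficient is obtained from $Q|_{t=0}$ by replacing $x_i^{(j)}$ by $j!c_{i,j}$ if $j\in S_i$, and by $0$ otherwise. So exactly one summand of Grigoriev's tropicalization of $Q$ takes the value $0$ at $S$, and the others take positive values.
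\end{obs}

We end by showing that neither the condition on the derivations in the first assertion, nor left-finiteness in the other two, can be omitted.

\begin{prop}
Let $R=\HH$, and suppose that $\HH$ has a constant $w\notin K$. Then $\trop(\Sol(G))\ne\Sol(\Trop(G))$ for some differential ideal $G\subset R\{x\}$.
\end{prop}

\begin{proof}
Subtracting an element of $K$, we may assume that $w=\sum w_st^s$ has $w_0=0$. Let $G$ be the differential ideal generated by $(x-1)(x-w)$ and the $d_kx$. Its solutions are $1$ and $w$, and neither has support $S=\{0\}\cup\Supp w$.

Let $a,b$ be constant indeterminates and put $y=a+bw$. Define an $\HH$-linear map $\Lambda:\HH[a,b]\to\HH$ by $\Lambda(a^ib^j)=\binom{i+j}{i}^{-1}$. Then $\Lambda(y^k)=1+w+\dots+w^k$, and so $\Lambda\big(y^k(y-1)(y-w)\big)=0$ for all $k\ge0$.

For $P\in G$, the element $P(y)$ is a multiple of $(y-1)(y-w)$ in $\HH[y]$, so $\Lambda(P(y))=0$. Taking coefficients, $\Lambda$ annihilates the image of every $P_\gamma$ under the substitution $c_0\mapsto a$, $c_s\mapsto bw_s$ for $s\in\Supp w$. It does not annihilate the image of any term. Hence $S\in\Sol(\Trop(G))$.
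\end{proof}

Consequently, for $K$ as in Theorem \ref{main} and $\Gamma$ finitely generated, the equality $\trop(\Sol(G))=\Sol(\Trop(G))$ holds for all differential ideals over $K((t^\Gamma))$ if and only if the field of constants is $K$.

\begin{prop}
Consider the Euler case with $m=1$ and $R=\HH$. For every $S\in\W$ that is not left-finite, there is a differential ideal $G\subset R\{x\}$ such that $S$ is a solution of $\Trop_{\min}(G)$ and of $\trop(G)$ but is not the support of a solution of $G$.
\end{prop}

\begin{proof}
The first elements $s_0<s_1<\cdots$ of $S$ have an upper bound $T$. The sequence $2T-s_j$ is strictly decreasing, so one of its members $\sigma$ lies outside $S$, and $\sigma>s_j$ for all $j$. Put $\varphi=t^\sigma+\sum_{s\in S}t^s$, and let $G$ be the differential ideal generated by $x-\varphi$. Its only solution has support $S\cup\{\sigma\}$.

Let $P\in G$ have order at most $r$. Choose $\lambda_0,\dots,\lambda_r\in K$ with $\sigma^j=\sum_k\lambda_ks_k^j$ for $0\le j\le r$. Set $a_{s_k}=1+\lambda_kt^{\sigma-s_k}$ for $k\le r$, and $a_s=1$ for the other $s\in S$. Then $\theta^j\varphi=\sum_{s\in S}a_s\theta^j(t^s)$ for $j\le r$, and therefore
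\[
0=P(\varphi)=\sum_{\mu\in\M(S)}\psi_\mu\,\mu(a).
\]
Each $\mu(a)$ has valuation $0$, so $\min_{\mu\in\M(S)}\val\psi_\mu$ is infinite or is attained at least twice. Thus $S\in\Sol(\Trop_{\min}(G))$, and $S\in\Sol(\trop(G))$ by Proposition \ref{easy}.
\end{proof}

\end{document}
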